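# A short proof of the Do–Prince theorem on the inverse problem of the calculus of variations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do and Prince solved the inverse problem of the calculus of variations for systems of $n$ second-order equations whose Jacobi endomorphism has distinct real eigenvalues and exactly one non-integrable eigen co-distribution. Their proof rests on a long torsion computation and the Cartan–Kähler theorem. We give a short proof that uses only $d^2=0$, the Frobenius theorem and the Poincaré lemma. It applies to smooth systems and describes all the multipliers.

## 1. Introduction

A *multiplier* for a system $\ddot x^k=F^k(t,x,\dot x)$, $k=1,\dots,n$, is a non-singular matrix $g(t,x,\dot x)$ such that
$$\sum_l g_{kl}(\ddot x^l-F^l)=\frac{d}{dt}\frac{\partial L}{\partial \dot x^k}-\frac{\partial L}{\partial x^k}$$
for some Lagrangian $L(t,x,\dot x)$. The inverse problem asks whether multipliers exist locally, and how many there are.

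**Previous results.** Douglas [7] solved the problem for $n=2$ using Riquier's theory. Sarlet, Thompson and Prince [11] reworked his analysis geometrically. Anderson and Thompson [2] introduced the method of exterior differential systems, which Aldridge [1] applied to Douglas's case IIa2. For general $n$, Crampin, Prince, Sarlet and Thompson [3] solved the case in which the Jacobi endomorphism has distinct eigenvalues and all its eigen co-distributions are integrable.

Do and Prince [5, Theorem 4.1] solved the next case, in which exactly one co-distribution is non-integrable. This extends case IIa2 to every dimension. I know of no proof for general $n$ other than theirs. Their later paper [6] refers to [5] for this case, and the recent account [10] still describes exterior differential systems as the most effective method.

The proof in [5] first derives the structure functions of an eigenframe and their Jacobi identities. It then forms a Pfaffian system on a larger manifold, computes its torsion, and uses six of the identities to cancel six families of torsion coefficients. Finally it builds two tableaux, applies Cartan's test to each, and invokes the Cartan–Kähler theorem.

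**What is new.** The existence criteria are those of Do and Prince. The contribution here is the proof in Section 3.

* One identity, (7) below, replaces the torsion computation. It follows from $d^2=0$ in a few lines.
* The $n-1$ arbitrary functions of two variables appear as constants of integration in $n-1$ separate quadratures. No tableau, involutivity test or Cartan–Kähler theorem is needed.
* Consequently the theorem holds for $C^\infty$ systems, and we obtain the whole freedom in the multiplier, not only its leading term.

No result of [5] is used. The decomposition in Step 1 also appears there. Identity (7) is in the spirit of the curvature identity for closed 2-forms on symplectic fibrations [8, 9], but nothing from that theory is needed.

## 2. The theorem

Everything is smooth and local, near a point $e$ of the space $E$ with coordinates $(t,x^k,u^k)$, where $u=\dot x$. All the arguments also preserve real analyticity.

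### The standard formulation

Summing over repeated indices in the next two displays only, put
$$\Gamma=\partial_t+u^k\partial_{x^k}+F^k\partial_{u^k},\qquad \Gamma^k_l=-\frac12\frac{\partial F^k}{\partial u^l},\qquad \Phi^k_l=-\frac{\partial F^k}{\partial x^l}-\Gamma^k_j\Gamma^j_l-\Gamma(\Gamma^k_l),$$
$$\hat\theta^k=dx^k-u^k\,dt,\qquad \hat\psi^k=du^k-F^k\,dt+\Gamma^k_l\,\hat\theta^l .$$
The matrix $\Phi$ is the *Jacobi endomorphism*. Like [5], we start from the classical Helmholtz conditions in the form given in [4]:

> A non-singular matrix $g$ is a multiplier if and only if $g$ and $g\Phi$ are symmetric and the 2-form $\sum g_{kl}\,\hat\psi^k\wedge\hat\theta^l$ is closed.

Assume that $\Phi$ has distinct real eigenvalues, with left eigenvectors $\phi^0,\dots,\phi^{n-1}$. Set
$$\psi^i=\sum_k\phi^i_k\hat\psi^k,\qquad \theta^i=\sum_k\phi^i_k\hat\theta^k,\qquad \omega^i=\psi^i\wedge\theta^i,\qquad D_i=\operatorname{span}\{\psi^i,\theta^i\}.$$
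The $D_i$ are the *eigen co-distributions*. The words *monomial* and *coefficient* always refer to the coframe $dt,\psi^i,\theta^i$.

Since the eigenvalues are distinct, the two symmetry conditions say that $g=\sum r_i\,\phi^i\otimes\phi^i$. Multipliers therefore correspond to closed forms
$$\Omega=\sum_{i=0}^{n-1}r_i\,\omega^i\qquad\text{with every } r_i \text{ nowhere zero.}$$
We call such forms *solutions*, so solutions are non-degenerate by definition. Let $I$ be the algebraic ideal generated by $\omega^0,\dots,\omega^{n-1}$. It is *differential* if $dI\subset I$.

### The data in the criteria

Assume that $D_1,\dots,D_{n-1}$ are Frobenius integrable and that $D_0$ is not. We drop the index $0$ and write $D,\psi,\theta,\omega,r$. The indices $a,c$ run over $1,\dots,n-1$.

An *integrable direction* is a nowhere-zero 1-form $\beta\in D$ with $d\beta=\kappa\wedge\beta$ for some $\kappa$. The hypotheses "not integrable" and "no integrable direction" are understood to hold on every open subset.

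Every monomial of $d\omega=d\psi\wedge\theta-\psi\wedge d\theta$ contains $\psi$ or $\theta$. So if $I$ is differential, we can write uniquely
$$d\omega=\xi\wedge\omega+\sum_a\xi_a\wedge\omega^a, \tag{1}$$
where $\xi_a\in D$ and $\xi$ has no $\psi$ or $\theta$ term.

Let $\tau_a$ be the coefficient of $\psi$ in $\xi_a$. The criteria of [5] involve division by some $\tau_a$, so they are stated at points where some $\tau_a\neq0$. These points form a dense open set (Section 4.2). At such a point, renumber so that $\tau:=\tau_1\ne0$, and define $B,\alpha,C,\mu$ by
$$\begin{gathered}\xi_1=\tau\alpha,\qquad \alpha=\psi+B\theta,\qquad \mu=\xi+C\theta,\\ -\tau C=\text{the coefficient of }\omega\wedge\omega^1\text{ in }d(\xi_1\wedge\omega^1).\end{gathered} \tag{2}$$
These are the functions $B$ and $C$ of [5] (Section 4.1). There $B$ is defined as a slope common to all the $\xi_a$. That definition presupposes
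$$\xi_a\wedge\xi_c=0\quad\text{for all }a,c, \tag{3}$$
and we state this condition explicitly where it is needed.

**Theorem** (Do–Prince [5, Theorem 4.1], here for smooth systems). *Suppose that $\Phi$ has distinct real eigenvalues and exactly one non-integrable eigen co-distribution $D$.*

1. *If $I$ is not differential, there is no solution.*
2. *Suppose that $I$ is differential and $D$ has an integrable direction. Then a solution exists if and only if $d\mu\equiv0 \pmod\alpha$.*
3. *Suppose that $I$ is differential and $D$ has no integrable direction. Then a solution exists if and only if (3) holds and some function $P$, of the point of $E$ and of a variable $r\neq0$, satisfies*
$$(dP+P\mu)\wedge\alpha+r\,d\mu+P\,d\alpha\equiv0\pmod{\sigma},\qquad \sigma:=dr+r\mu+P\alpha. \tag{4}$$
*Such a $P$ exists if and only if $\mu+p\alpha$ is closed for some function $p$ on $E$.*

*When solutions exist, they depend on $n-1$ arbitrary functions of two variables. The remaining freedom is one function of one variable in case 2, and one constant in case 3.*

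As usual, the arbitrary data are subject to the open conditions $r_i\ne0$.

## 3. Proof

We use the Poincaré lemma with parameters:

> **(P)** Let $\nu=d\zeta_1\wedge\dots\wedge d\zeta_k$ be nowhere zero and let $\beta$ be a 1-form. The equation $df\wedge\nu=\beta\wedge\nu$ is locally solvable if and only if $d(\beta\wedge\nu)=0$. The function $f$ is then unique up to adding a function of $\zeta_1,\dots,\zeta_k$.

Indeed, the condition says that $\beta$ is closed on each slice $\zeta=\text{const}$, and $f$ is obtained by integrating $\beta$ in the slices.

By the Frobenius theorem, $\omega^a=h_a\,dy_a\wedge dz_a$ for some functions $y_a,z_a$ and $h_a\ne0$. In particular, $d\omega^a$ is a multiple of $\omega^a$.

### Part 1

If $\Omega$ is a solution, then $\Omega,\omega^1,\dots,\omega^{n-1}$ generate $I$. Their derivatives lie in $I$, so $I$ is differential. This proves part 1.

From now on $I$ is differential, and we write $T_a=\xi_a\wedge\omega^a$.

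### Step 1. Splitting the equation $d\Omega=0$

By (1),
$$d\Omega=(dr+r\xi)\wedge\omega+\sum_a\bigl(d(r_a\omega^a)+rT_a\bigr).$$
The $n$ terms are multiples of $\omega,\omega^1,\dots,\omega^{n-1}$ respectively, and no monomial of degree 3 contains two of these forms. So $\Omega$ is closed if and only if
$$(dr+r\xi)\wedge\omega=0 \tag{5}$$
and
$$d(r_a\omega^a)=-rT_a\quad\text{for each }a. \tag{6}$$

Fix $r$ and apply (P) with $\nu=dy_a\wedge dz_a$, $f=h_ar_a$ and $\beta=-rh_a\xi_a$. It shows that (6) can be solved for $r_a$ exactly when $d(rT_a)=0$. In that case $h_ar_a$ is determined up to adding an arbitrary function of $(y_a,z_a)$. In particular, we can arrange $r_a(e)\ne0$.

### Step 2. The key identity

*If $r$ satisfies (5), then*
$$d(rT_a)=\sum_{c\ne a}k_{ac}\,\omega^a\wedge\omega^c,\qquad\text{where}\quad k_{ac}\,\omega=r\,\xi_a\wedge\xi_c. \tag{7}$$

By (1) and (5), $d(r\omega)=\sum_a rT_a$. Hence $\sum_a d(rT_a)=0$. The $a$-th term of this sum is a multiple of $\omega^a$. Each of its monomials must also occur in another term, so it also contains some $\omega^c$ with $c\neq a$. Having degree 4, that monomial is $\omega^a\wedge\omega^c$. Thus $d(rT_a)$ has the stated form for some functions $k_{ac}$.

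To find them, note that $T_a\wedge\omega=0$ because $\xi_a\in D$. Differentiating $rT_a\wedge\omega=0$ gives
$$d(rT_a)\wedge\omega=rT_a\wedge d\omega=\sum_{c\ne a}r\,\xi_a\wedge\xi_c\wedge\omega^a\wedge\omega^c .$$
Comparing coefficients proves (7).

### Step 3. The equation for $r$

*Equation (5) is equivalent to*
$$(dr+r\mu)\wedge\alpha=0. \tag{8}$$

The forms $\alpha,\theta$ are a basis of $D$, and $\mu-\xi\in D$. So (5) says that $dr+r\mu=q\alpha+s\theta$ for some functions $q,s$, and (8) says the same with $s=0$.

Assume (5). Then $dr=-r\xi+q\alpha+(s-rC)\theta$. Since $\theta\wedge\alpha=-\omega$, definition (2) shows that the coefficient of $\omega\wedge\omega^1$ in
$$d(rT_1)=\tau\,dr\wedge\alpha\wedge\omega^1+r\,dT_1$$
is $-\tau(s-rC)-r\tau C=-\tau s$. By (7) this coefficient is zero. So $s=0$, as required.

### Summary of Steps 1–3

Write $r=\pm\exp(-f)$. Then (8) becomes
$$df\wedge\alpha=\mu\wedge\alpha. \tag{9}$$
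We have proved the following.

> A solution exists if and only if (3) holds and (9) is solvable. In that case every $f$ satisfying (9) gives solutions, and those with a given $r$ are parametrised by $n-1$ arbitrary functions of two variables.

### Part 2

Let $\beta$ be an integrable direction. Then $\beta\wedge\omega=0$ and $d\beta\wedge\omega=0$. Differentiating the first of these equations gives
$$0=\beta\wedge d\omega=\sum_a\beta\wedge\xi_a\wedge\omega^a .$$
So every $\xi_a$ is a multiple of $\beta$, and (3) holds.

In particular $\alpha$ is a non-zero multiple of $\beta$, and hence, by Frobenius, of some $d\zeta$. By (P) with $\nu=d\zeta$, equation (9) is solvable if and only if $d\mu\wedge\alpha=0$. The function $f$ is then unique up to adding a function of $\zeta$. This proves part 2 and its count.

### Part 3

Equation (9) says that $df=\mu+p\alpha$ for some $p$. So it is solvable exactly when some $\mu+p\alpha$ is closed. Any such $p$ satisfies
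$$d\mu\wedge\alpha+p\,d\alpha\wedge\alpha=0. \tag{10}$$
Since there is no integrable direction, $d\alpha\wedge\alpha\neq0$ on a dense set. Hence $p$ is unique, and $f$ is unique up to a constant.

Finally, the left side of (4) is $d\sigma$ modulo $\sigma$. So (4) says that the 1-form $\sigma$ on $E\times(\mathbb R\setminus\{0\})$ is Frobenius integrable. If it is, its integral hypersurfaces are graphs of non-zero functions $r$ satisfying (8), so (9) is solvable. Conversely, if $\mu+p\alpha$ is closed, then $P=pr$ makes $\sigma/r$ closed, so (4) holds. This proves part 3 and its count. $\qquad\blacksquare$

## 4. Comparison with the original statement

This section checks that the theorem above is that of [5] at full strength. It is not used in Section 3.

### 4.1. Notation

In [5] our index $0$ is called $b$, the forms $\psi^i,\theta^i$ are $\phi^{iV},\phi^{iH}$, and $I$ is $\langle\tilde\Sigma^1\rangle$. Our $\xi$ and $\xi_a$ are their $\xi^b_b$ and $\xi^b_a=\tau^{bV}_{aa}\psi+\tau^{bH}_{aa}\theta$. Thus $B=\tau^{bH}_{11}/\tau^{bV}_{11}$ is their $B_b$.

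To compare the two definitions of $C$, let $X^V,X^H$ be the frame vectors dual to $\psi,\theta$, and write $d\omega^1=\xi^1_1\wedge\omega^1$. Then (2) reads
$$-\tau C=(d\xi_1+\xi^1_1\wedge\xi_1)(X^V,X^H).$$
In [5] the values of $\xi^1_1$ on $X^V,X^H$ are called $A^{1V}_{1b},A^{1H}_{1b}$. The values of $\psi,\theta$ on $[X^V,X^H]$ are $-\tau^{bH}_{bb},\tau^{bV}_{bb}$. Expanding gives
$$\tau^{bV}_{11}C=X^H(\tau^{bV}_{11})-X^V(\tau^{bH}_{11})-\tau^{bH}_{11}A^{1V}_{1b}+\tau^{bV}_{11}A^{1H}_{1b}-\tau^{bV}_{11}\tau^{bH}_{bb}+\tau^{bH}_{11}\tau^{bV}_{bb},$$
which is their formula for $C$.

So the condition in part 2 and equation (4) are the two criteria of [5, Theorem 4.1]. As here, the second is obtained there modulo $\sigma$, with $P$ sought as a function of $r$.

### 4.2. The points where $B$ and $C$ are defined are dense

Suppose that all the $\tau_a$ vanish on an open set, so that $\xi_a=\rho_a\theta$ there. Then $d\omega\equiv0\pmod\theta$, and differentiating (1) gives
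$$\sum_a\rho_a\,d\theta\wedge\omega^a\equiv0\pmod\theta .$$
By the definition of $\theta$, we have $d\theta\equiv dt\wedge\psi$ modulo $\theta^0,\dots,\theta^{n-1}$. So the coefficient of $dt\wedge\psi\wedge\omega^a$ in the sum is $\rho_a$, and every $\rho_a$ vanishes. Then $d\omega=\xi\wedge\omega$, so $D$ is integrable on that open set, contrary to hypothesis.

### 4.3. Agreement between different indices

When several $\xi_a$ are non-zero, Do and Prince require that all such indices give the same $B$ and the same $C$. They derive both requirements before their theorem and do not repeat them in its statement.

Agreement of the values of $C$ need not be checked. If our criteria hold, then a solution exists and (3) holds, so $\alpha$ does not depend on the index. Step 3 gives (8) for every index with $\tau_a\ne0$, with the same $r$. Since $r\neq 0$, equation (8) determines $C$.

Agreement of the values of $B$ is condition (3). It is automatic in part 2, and also when only one $\xi_a$ is non-zero. It cannot be omitted from part 3, as the following system shows:
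$$\ddot x=-x,\qquad \ddot y=y,\qquad \ddot z=2x\dot x+2ty\dot y .$$
Write $u,v,w$ for the velocities. The eigenvalues of $\Phi$ are $0,1,-1$, with left eigenvectors $(u,\,y-tv,\,1)$, $(1,0,0)$, $(0,1,0)$. The forms
$$\omega^1=(du+x\,dt)\wedge(dx-u\,dt),\qquad \omega^2=(dv-y\,dt)\wedge(dy-v\,dt)$$
are closed, and
$$\theta=dz-w\,dt+u(dx-u\,dt)+(y-tv)(dy-v\,dt),$$
$$\psi=dw+u\,du-x\,dx-ty\,dy+(y-tv)\,dv-y^2dt .$$
Differentiation gives $d\psi=-\omega^2$ and $d\theta=dt\wedge\psi+\omega^1-t\omega^2$. Hence $I$ is differential, with
$$\xi=0,\qquad \xi_1=-\psi,\qquad \xi_2=t\psi-\theta .$$
Here $d(\xi_1\wedge\omega^1)=\omega^1\wedge\omega^2$. So $C=0$ and $\mu=0$, and $P=0$ solves (4). But $\xi_1\wedge\xi_2=\omega\neq0$, so there is no integrable direction and no multiplier.
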